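\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of the signed Coulomb mean-field limit]{A short proof of the mean-field limit for 2D equilibria of signed Coulomb charges}
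\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peszek and Rodiac showed that mean-field limits of planar equilibria of signed Coulomb charges are critical, in the sense that their stress-energy tensor is divergence-free in finite part. We give an elementary proof. By a classical partial fraction identity, the tensor of an equilibrium is a divergence-free field plus a sum of double poles. Once the charges are ordered by size, the $k$-th pole has weight at most $k^{-2}$, and the identity passes to the limit almost everywhere. The exceptional sets are then explicit unions of discs. No capacity estimate, singular integral bound or coarea formula is needed. The same identity shows that non-atomic limits belong to $H^{-1}_{\loc}$, and it yields the criticality conditions in velocity and vorticity form. We also correct a sign in the original statement and make explicit a condition on the regular part of the interaction. Examples show that the statement is false without either correction.
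\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. For each $N$ we consider distinct points $x_1,\dots,x_N\in\R^d$ carrying real charges $a_1,\dots,a_N$, normalised by $\sum_i|a_i|=1$, and solving
\begin{equation}\label{eq:crit}
\sum_{j\ne i}a_j\bigl(\nabla g+\nabla F\bigr)(x_i-x_j)+\nabla V(x_i)=0,\qquad i=1,\dots,N.
\end{equation}
The Coulomb kernel is $g(x)=-\log|x|$ if $d=2$ and $g(x)=|x|^{2-d}$ if $d\ge3$, so that $-\Delta g=c_d\delta_0$, with $c_2=2\pi$. Points and charges depend on $N$, and we write $x_{i,N}$, $a_{i,N}$ when this matters. This is the setting of Peszek and Rodiac \cite{PR}, in whose notation $a_i=d_i/M_N$. Their standing assumptions, which we keep, are
\begin{equation}\label{eq:FV}
F,V\in\C^1(\R^d),\qquad F\text{ is even},\qquad \inf V>-\infty,\qquad \lim_{|x|\to\infty}\bigl(\tfrac12V(x)+g(x)\bigr)=+\infty,
\end{equation}
and the energy bound
\begin{equation}\label{eq:energy}
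\sup_N\Bigl(\frac12\sum_{i\ne j}|a_i||a_j|\bigl(g+|F|\bigr)(x_i-x_j)+\sum_i|a_i|V(x_i)\Bigr)<+\infty .
\end{equation}
To a configuration we attach its empirical measure, its electric potential and the measure of the regular forces,
\[
\mu_N:=\sum_ia_i\delta_{x_i},\qquad h_N:=g*\mu_N,\qquad \nu_N:=\mu_N(\nabla F*\mu_N+\nabla V).
\]

One expects a limit $\mu$ of $(\mu_N)_N$ to satisfy $\mu\,\nabla(g*\mu+F*\mu+V)=0$. This product has no meaning for a general measure. The main theorem of \cite{PR} establishes a weak form of the equation in dimension 2, with no restriction on the signs of the charges or on the regularity of $\mu$. Our purpose is to give a short and self-contained proof of that theorem.

\subsection{Previous results}

For charges of one sign, the limit can be taken in a symmetrised form of the equation, following Delort \cite{Delort} and Schochet \cite{Schochet95,Schochet96}. DiPerna and Majda \cite{DM} found that no sign condition is needed for the stationary Euler equations. Sandier and Serfaty \cite[Chapter 13]{SS} described limits of Ginzburg--Landau vortices by means of tensors that are divergence-free in finite part.

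The only proof we know of the theorem considered here is the original one \cite[Sections 2--4]{PR}, which adapts the method of \cite{SS}. It first turns \eqref{eq:crit} into flux conditions. The fields $\nabla h_N$ are shown to converge through compactness in $W^{-1,p}$ and the Calder\'on--Zygmund inequality. Dirichlet problems with measure data and a capacitary inequality improve this to $L^2$ convergence outside sets of small capacity. The conclusion follows from Sard's theorem, the coarea formula and the comparison of $1$-capacity with Hausdorff content.

We start instead from the partial fraction expansion of $\bigl(\sum_ia_i/(z-x_i)\bigr)^2$. This expansion is classical in the theory of vortex equilibria, see \cite[Lemma 2.1]{Kurzke} and the references there. It is closely related to the use of the Hopf differential in \cite{BBH}. Quadratic identities for Cauchy transforms of measures appear in \cite{TV,MPV}. Closest to our viewpoint, Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR} treat equal positive charges in harmonic external fields. They show that limits of discrete critical measures are critical, and that their Cauchy transforms solve a quadratic equation almost everywhere. What we add is that the expansion passes to the limit for arbitrary signed charges, and that its limit gives the finite part condition directly.

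\subsection{Statement of the results}

For $X,Y\in\R^d$ let
\[
[X,Y]:=X\otimes Y+Y\otimes X-(X\cdot Y)\,\Id .
\]
The stress-energy tensor of $h_N$ is $[\nabla h_N,\nabla h_N]$. It is not locally integrable, which is the reason for the following notion \cite[Definition 1.1]{PR}. We write $\mathcal H^1_\infty(E)$ for the infimum of $\sum_kr_k$ over all countable covers of $E$ by balls of radii $r_k$.

\begin{definition}\label{def:fp}
A measurable vector field $X$ on $\R^d$ is divergence-free in finite part if one can find sets $(E_\delta)_{\delta>0}$ with the following properties:
\begin{enumerate}
\item $\mathcal H^1_\infty(K\cap E_\delta)\to0$ as $\delta\to0$, for each compact $K$;
\item $X\in L^1(\R^d\setminus E_\delta)$ for each $\delta$;
\item $\int_{\R^d\setminus\zeta^{-1}(\zeta(E_\delta))}X\cdot\nabla\zeta\dd x=0$ for each $\delta$ and each $\zeta\in\C_c^\infty(\R^d)$.
\end{enumerate}
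For a matrix field this is required of every row.
\end{definition}

As in \cite{PR}, the regular forces are encoded in the matrix field
\begin{equation}\label{eq:RN}
(R_N)_{kl}:=-2\,\partial_lg*\nu_N^k,\qquad\text{which satisfies}\qquad \dive R_N=2c_d\,\nu_N ,
\end{equation}
and the measure $(\nabla F)_\mu$ is given, for $\varphi\in\C_c^0(\R^d;\R^d)$, by
\[
\langle(\nabla F)_\mu,\varphi\rangle:=\frac12\iint\nabla F(x-y)\cdot\bigl(\varphi(x)-\varphi(y)\bigr)\dd\mu(x)\dd\mu(y).
\]
The integrand does not have compact support, and \eqref{eq:FV}--\eqref{eq:energy} say nothing about $\nabla F$ at infinity. To identify the limit of $R_N$ we therefore use the condition
\begin{equation}\label{eq:U}
\lim_{\rho\to\infty}\ \sup_N\iint_{\{|x|<L,\ |y|>\rho\}}|\nabla F(x-y)|\dd|\mu_N|(x)\dd|\mu_N|(y)=0\qquad\text{for all }L>0.
\end{equation}
It is automatic if $\nabla F$ is bounded, if $F=c|x|^q$ with $q>1$, or if the particles stay in a bounded set. It also holds under the moment condition of \cite[Remark 1.6]{PR}; see Remark \ref{rem:U}. Its only role is to ensure that
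\begin{equation}\label{eq:Fconv}
\mu_N(\nabla F*\mu_N)\to(\nabla F)_\mu\quad\text{vaguely}.
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{PR}}]\label{th:main}
Assume \eqref{eq:crit}--\eqref{eq:energy}.

\smallskip
\noindent{\bf Part A} {\rm (Convergence).} There are a finite signed measure $\mu$ and a subsequence along which
\[
\mu_N\to\mu\ \text{ narrowly},\qquad \nabla h_N\to u:=\nabla g*\mu\ \text{ in }L^p_\loc\ \text{ for all }1\le p<\tfrac d{d-1}.
\]
If \eqref{eq:U} holds, or merely \eqref{eq:Fconv}, then $R_N$ converges in the same spaces to a matrix field $R$, and
\begin{equation}\label{eq:divR}
\dive R=2c_d\bigl((\nabla F)_\mu+\mu\nabla V\bigr)\quad\text{in }\D'(\R^d;\R^d).
\end{equation}

\noindent{\bf Part B} {\rm (Weak velocity formulation).} Let $d=2$. Whenever $R_N\to R$ in $L^1_\loc$ along this subsequence, and in particular under \eqref{eq:U}, the tensor $[u,u]-R$ is divergence-free in finite part.
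\end{theorem}

\begin{remark}[Comparison with the printed statement]
All references to \cite{PR} are to the arXiv version of April 2024. Theorem \ref{th:main} differs from the statement printed there in two places, and that statement is false in both.

First, \cite{PR} has $[u,u]+R$, with the same $R_N$. This is a slip of sign: formally $\dive[u,u]=-2c_d\,\mu u$, which at equilibrium equals $+\dive R$. See Example \ref{ex:sign}.

Second, \eqref{eq:Fconv} is not listed as a hypothesis in \cite{PR}. It is asserted in the proof of \cite[Proposition 3.4]{PR} as a consequence of narrow convergence. Example \ref{ex:F} shows that it can fail under \eqref{eq:crit}--\eqref{eq:energy}, and \eqref{eq:divR} with it. We add no assumption on $V$, on the charges or on $\mu$. Moreover, our Part B covers every sequence for which the printed Part A is true.
\end{remark}

The proof gives an exact formula for the limiting tensor. In dimension 2 we set
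\[
H(x):=\frac{2x\otimes x-|x|^2\Id}{|x|^4},\qquad \cof A:=(\tr A)\Id-A^T=\begin{pmatrix}A_{22}&-A_{21}\\-A_{12}&A_{11}\end{pmatrix}.
\]
Away from the origin we have $H=[\nabla g,\nabla g]=D^2g=-\cof H$.

\begin{theorem}[Velocity and vorticity formulations]\label{th:second}
Let $d=2$, assume \eqref{eq:crit}--\eqref{eq:energy}, and suppose that \eqref{eq:Fconv} holds along the subsequence of Theorem \ref{th:main}. Then
\begin{equation}\label{eq:exact}
[u,u]-R=\sum_{y\in\R^2}\mu(\{y\})^2\,H(\cdot-y)-\cof R\qquad\text{a.e.}
\end{equation}
The following are equivalent: {\rm(a)} $\max_i|a_{i,N}|\to0$; {\rm(b)} $\mu$ has no atoms; {\rm(c)} $\mu\in H^{-1}_\loc(\R^2)$. When they hold, $u\in L^q_\loc$ for all $q<4$, we have $\dive([u,u]-R)=0$ in $\D'(\R^2;\R^2)$, and
\begin{equation}\label{eq:vort}
\frac12\iint(\nabla g+\nabla F)(x-y)\cdot\bigl(\varphi(x)-\varphi(y)\bigr)\dd\mu(x)\dd\mu(y)+\int\nabla V\cdot\varphi\dd\mu=0
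\end{equation}
for all $\varphi\in\C_c^\infty(\R^2;\R^2)$.
\end{theorem}

The last two conclusions are the criticality conditions of \cite[Theorems 1.4 and 1.7]{PR}. They are obtained there by two separate methods, under (c) and (b) respectively. By (a), both hypotheses are automatic for the charges $\pm1/N$.

\subsection{Sketch of the proofs and organization of the paper}

In Section \ref{sec:prelim} we rewrite the planar system \eqref{eq:crit} as
\[
[\nabla h_N,\nabla h_N]-R_N=\sum_ia_i^2H(\cdot-x_i)-\cof R_N .
\]
This identity holds pointwise, so convergence in measure is enough to pass to the limit in the quadratic term. That is why we need no $L^2$ estimate. Section \ref{sec:conv} proves Part A by truncating the kernel $\nabla g$. Section \ref{sec:weak} proves Part B. There we order the charges so that $a_k^2\le k^{-2}$, take the limit term by term, and replace the $k$-th pole by a constant matrix on a disc of radius $\delta k^{-2}$. The result is a locally integrable divergence-free tensor which agrees with $[u,u]-R$ outside the discs.

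The proof of Theorem \ref{th:main} is complete at that point. Section \ref{sec:further} contains the proof of Theorem \ref{th:second}, and Section \ref{sec:ex} the two examples.

\subsection{Notation}

Narrow convergence is tested against bounded continuous functions, and vague convergence against compactly supported ones. The divergence of a matrix field is taken row by row, and $|A|$ is the Frobenius norm. In the plane $|[X,X]|=\sqrt2|X|^2$, so $|H(x)|=\sqrt2|x|^{-2}$. Balls are open and $B_L=B_L(0)$. We fix a radial function $\chi\in\C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. Sums over $i\ne j$ run over ordered pairs.

\section{Preliminaries}\label{sec:prelim}

\subsection{The equilibrium condition as a pointwise identity}

Since $F$ is even, $\nabla F(0)=0$. Hence, in any dimension, \eqref{eq:crit} gives
\begin{equation}\label{eq:nu}
\nu_N=-\sum_{i\ne j}a_ia_j\nabla g(x_i-x_j)\,\delta_{x_i}.
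\end{equation}

\begin{proposition}\label{prop:identity}
If $d=2$ and \eqref{eq:crit} holds, then on $\R^2\setminus\{x_1,\dots,x_N\}$
\begin{equation}\label{eq:identity}
[\nabla h_N,\nabla h_N]-R_N=\sum_{i=1}^Na_i^2H(\cdot-x_i)-\cof R_N .
\end{equation}
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. Then $\nabla g(x)=-1/\bar x$, and
\[
[X,Y]=\begin{pmatrix}\operatorname{Re}(XY)&\operatorname{Im}(XY)\\ \operatorname{Im}(XY)&-\operatorname{Re}(XY)\end{pmatrix}
\]
is a real-linear function of the complex product $XY$. We expand $[\nabla h_N,\nabla h_N]$ and apply to each cross term the complex conjugate of
\[
\frac1{(x-x_i)(x-x_j)}=\frac1{(x_i-x_j)(x-x_i)}+\frac1{(x_j-x_i)(x-x_j)} .
\]
This gives
\[
[\nabla h_N,\nabla h_N]=\sum_ia_i^2H(\cdot-x_i)+2\sum_{i\ne j}a_ia_j\bigl[\nabla g(x_i-x_j),\nabla g(\cdot-x_i)\bigr].
\]
By \eqref{eq:RN} and \eqref{eq:nu}, $R_N=2\sum_{i\ne j}a_ia_j\nabla g(x_i-x_j)\otimes\nabla g(\cdot-x_i)$. Since $[X,Y]=X\otimes Y-\cof(X\otimes Y)$, the last term above equals $R_N-\cof R_N$.
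\end{proof}

\subsection{Divergence-free vector fields}

We use two facts. The first is that, because mixed derivatives commute,
\begin{equation}\label{eq:piola}
\dive\cof D\Phi=0\qquad\text{for every }\Phi\in\D'(\R^2;\R^2).
\end{equation}
The second takes care of item (3) of Definition \ref{def:fp}. The test functions in its proof are also used in \cite[Proposition 2.7]{PR}.

\begin{lemma}\label{lem:level}
Let $X\in L^1_\loc(\R^d;\R^d)$ satisfy $\dive X=0$ in $\D'(\R^d)$. Then, for every $\zeta\in\C_c^\infty(\R^d)$ and every Borel set $A\subset\R$,
\[
m(A):=\int_{\zeta^{-1}(A)}X\cdot\nabla\zeta\dd x=0 .
\]
\end{lemma}

\begin{proof}
The set function $m$ is a finite signed measure on $\R$. Let $\beta\in\C_c^\infty(\R)$ and $\xi(t):=\int_0^t\beta$. Then $\xi\circ\zeta\in\C_c^\infty(\R^d)$, so $\int\beta\dd m=\int X\cdot\nabla(\xi\circ\zeta)\dd x=0$. Hence $m=0$.
\end{proof}

\section{Convergence of the measures and of the fields}\label{sec:conv}

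This section proves Part A in every dimension $d\ge2$. We first draw two consequences of the energy bound. The second one uses the symmetrisation of \cite{Delort,Schochet95}, and it is the reason why no growth condition on $\nabla V$ is needed.

\begin{lemma}\label{lem:bounds}
Under \eqref{eq:crit}--\eqref{eq:energy} the sequence $(|\mu_N|)_N$ is tight, and there is $C>0$ such that
\begin{equation}\label{eq:lip}
\Bigl|\int\psi\dd\nu_N\Bigr|\le C\Lip(\psi)\qquad\text{for all $N$ and all Lipschitz }\psi:\R^d\to\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $W(x):=V(x)-\log(1+|x|)$ if $d=2$, and $W:=V$ if $d\ge3$. By \eqref{eq:FV}, $W$ is bounded from below and tends to $+\infty$ at infinity. We have $g(x-y)\ge-\log(1+|x|)-\log(1+|y|)$ if $d=2$, and $g\ge0$ if $d\ge3$. Thus \eqref{eq:energy} implies
\begin{equation}\label{eq:W}
\sup_N\Bigl(\int W\dd|\mu_N|+\frac12\sum_{i\ne j}|a_i||a_j||F(x_i-x_j)|\Bigr)<+\infty,
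\end{equation}
and tightness follows. Next, by \eqref{eq:nu} and the oddness of $\nabla g$,
\[
\int\psi\dd\nu_N=-\frac12\sum_{i\ne j}a_ia_j\nabla g(x_i-x_j)\bigl(\psi(x_i)-\psi(x_j)\bigr).
\]
If $d=2$, then $|x||\nabla g(x)|=1$ and \eqref{eq:lip} holds with $C=\frac12$. If $d\ge3$, then $|x||\nabla g(x)|=(d-2)g(x)$, and $\sum_{i\ne j}|a_i||a_j|g(x_i-x_j)$ is bounded by \eqref{eq:energy}, since $V$ is bounded from below.
\end{proof}

\begin{lemma}\label{lem:fields}
Let $\sigma_N$ be finite signed measures converging vaguely to $\sigma$. Suppose that $|\int\psi\dd\sigma_N|\le C(\|\psi\|_\infty+\Lip(\psi))$ for all $N$ and all bounded Lipschitz $\psi$. Then $\nabla g*\sigma_N$ converges in $L^p_\loc$ for all $1\le p<d/(d-1)$. If $\sigma$ is finite, the limit is $\nabla g*\sigma$.
\end{lemma}

\begin{proof}
By the uniform boundedness principle, $\sup_N|\sigma_N|(B)<\infty$ for every ball $B$. For $\rho\ge2$ write $\nabla g=k_\rho^0+k_\rho+k_\rho^\infty$, where
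\[
k_\rho^0(x):=\chi(\rho x)\nabla g(x),\qquad k_\rho^\infty(x):=\bigl(1-\chi(x/\rho)\bigr)\nabla g(x).
\]
Then $k_\rho\in\C_c^\infty$, and $k^0_\rho$ is supported in $B_1$. Fix $L>0$. Minkowski's inequality and the hypothesis give
\[
\|k_\rho^0*\sigma_N\|_{L^p(B_L)}\le\|\nabla g\|_{L^p(B_{2/\rho})}\,|\sigma_N|(B_{L+1}),\qquad \|k_\rho^\infty*\sigma_N\|_\infty\le C'\rho^{1-d}.
\]
Both bounds tend to $0$ as $\rho\to\infty$, uniformly in $N$. For fixed $\rho$, we have $k_\rho*\sigma_N\to k_\rho*\sigma$ pointwise and boundedly on $B_L$, hence in $L^p(B_L)$. So $(\nabla g*\sigma_N)_N$ is a Cauchy sequence in $L^p(B_L)$. If $\sigma$ is finite, it obeys two bounds of the same form, and this identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, Part A]
By Lemma \ref{lem:bounds} and Prokhorov's theorem, applied to the positive and negative parts of $\mu_N$, a subsequence converges narrowly to a finite measure $\mu$. Lemma \ref{lem:fields} gives $\nabla h_N\to\nabla g*\mu$ in $L^p_\loc$.

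We check that \eqref{eq:U} implies \eqref{eq:Fconv}. Let $\varphi\in\C_c^0(\R^d;\R^d)$ and $G(x,y):=\varphi(x)\cdot\nabla F(x-y)$. Since $G$ is continuous, the measures $G\,\mu_N\otimes\mu_N$ converge vaguely to $G\,\mu\otimes\mu$. By \eqref{eq:U} their variations are bounded and tight. Hence the limit is a finite measure and
\[
\langle\mu_N(\nabla F*\mu_N),\varphi\rangle=\iint G\dd\mu_N\dd\mu_N\longrightarrow\iint G\dd\mu\dd\mu=\langle(\nabla F)_\mu,\varphi\rangle,
\]
where the last equality holds because $\nabla F$ is odd.

Finally, \eqref{eq:Fconv} and the continuity of $\nabla V$ show that $\nu_N\to(\nabla F)_\mu+\mu\nabla V$ vaguely. By \eqref{eq:lip}, Lemma \ref{lem:fields} applies to each component of $\nu_N$, so $R_N$ converges in $L^p_\loc$ to some $R$. Letting $N\to\infty$ in $\dive R_N=2c_d\nu_N$ gives \eqref{eq:divR}.
\end{proof}

\begin{remark}[Cases in which \eqref{eq:U} holds]\label{rem:U}
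Suppose that for each $\e>0$ there is $C_\e$ with $|\nabla F|\le C_\e+\e|F|$. This includes bounded $\nabla F$ and $F=c|x|^q$, $q>1$. By \eqref{eq:W}, for $\rho\ge L$ the integral in \eqref{eq:U} is at most $C_\e|\mu_N|(\{|y|>\rho\})+C\e$. So \eqref{eq:U} follows from tightness. It is also immediate if the particles stay in a bounded set, or if $|\nabla F(x)|\le C(1+|x|^q)$ and $|x|^q$ is uniformly integrable with respect to $(|\mu_N|)_N$.
\end{remark}

\section{Criticality in the weak velocity formulation}\label{sec:weak}

From now on $d=2$. The following lemma lets us take the limit of the double poles in \eqref{eq:identity}. We use the convention $H(\cdot-\infty)=0$.

\begin{lemma}\label{lem:poles}
Let $0\le b_{k,n}\le k^{-2}$ and $y_{k,n}\in\R^2$ for $k,n\ge1$. Suppose that, for each $k$, $b_{k,n}\to b_k$ and $y_{k,n}\to y_k\in\R^2\cup\{\infty\}$ as $n\to\infty$. Then
\[
\sum_kb_{k,n}H(\cdot-y_{k,n})\longrightarrow\sum_kb_kH(\cdot-y_k)\qquad\text{locally in measure},
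\]
and all these series converge absolutely almost everywhere.
\end{lemma}

\begin{proof}
The function $|H|^{2/3}=2^{1/3}|x|^{-4/3}$ is integrable on $B_1$ and bounded outside $B_1$. Since $t\mapsto t^{2/3}$ is subadditive, for all $m\ge0$ we get
\[
\int_{B_L}\Bigl(\sum_{k>m}b_{k,n}|H(x-y_{k,n})|\Bigr)^{2/3}\dd x\le C_L\sum_{k>m}k^{-4/3},
\]
and the same bound holds for the limiting series. So the series converge absolutely a.e., and their tails tend to $0$ in measure on $B_L$, uniformly in $n$. The sum of the first $m$ terms converges at every point other than $y_1,\dots,y_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, Part B]
\emph{Step 1: the limiting identity.} Label the particles so that $|a_{1,N}|\ge|a_{2,N}|\ge\cdots$, and put $a_{k,N}=0$, $x_{k,N}=0$ for $k>N$. Since $\sum_k|a_{k,N}|=1$, we have $|a_{k,N}|\le1/k$. After a diagonal extraction,
\[
a_{k,N}^2\to b_k\in[0,k^{-2}],\qquad x_{k,N}\to y_k\in\R^2\cup\{\infty\}\qquad\text{for every }k.
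\]
Extracting once more, we may assume that $\nabla h_N\to u$ and $R_N\to R$ almost everywhere. Proposition \ref{prop:identity} and Lemma \ref{lem:poles} now give
\begin{equation}\label{eq:limit}
T:=[u,u]-R=\sum_kb_kH(\cdot-y_k)-\cof R\qquad\text{a.e.}
\end{equation}
If $y_k=\infty$, then $b_k=0$ by tightness, and we redefine $y_k:=0$. Moreover $R_N=D(-2g*\nu_N)$, so \eqref{eq:piola} and the convergence in $L^1_\loc$ show that
\begin{equation}\label{eq:cofR}
\dive\cof R=0\quad\text{in }\D'(\R^2;\R^2).
\end{equation}

\emph{Step 2: removing the poles.} For $0<r\le1$ the map $\Phi_r(x):=x/\max(|x|,r)^2$ is Lipschitz and equals $-\nabla g$ outside $B_r$. By \eqref{eq:piola}, the field
\[
H_r:=\cof D\Phi_r=\begin{cases}r^{-2}\,\Id&\text{in }B_r,\\ H&\text{outside }B_r\end{cases}
\]
is divergence-free in all of $\R^2$. Since $|H_r(x)|=\sqrt2\max(|x|,r)^{-2}$, we have
\[
\|H_r(\cdot-y)\|_{L^1(B_L)}\le C_L\bigl(1+\log(1/r)\bigr)\qquad\text{for all }y\in\R^2 .
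\]
It suffices to define $E_\delta$ for $0<\delta\le1$. Let $r_k:=\delta k^{-2}$ and
\[
E_\delta:=\{|x|>1/\delta\}\cup\bigcup_kB_{r_k}(y_k),\qquad T_\delta:=\sum_kb_kH_{r_k}(\cdot-y_k)-\cof R .
\]
The series converges absolutely in $L^1_\loc$, because $\sum_kk^{-2}(1+\log(k^2/\delta))<\infty$. With \eqref{eq:limit} and \eqref{eq:cofR} we conclude that
\[
T_\delta\in L^1_\loc,\qquad \dive T_\delta=0\ \text{ in }\D'(\R^2;\R^2),\qquad T_\delta=T\ \text{ a.e.\ outside }E_\delta .
\]

\emph{Step 3: the three items of Definition \ref{def:fp}.} If $K\subset B_{1/\delta}$, then $\mathcal H^1_\infty(K\cap E_\delta)\le\sum_kr_k\le2\delta$, which proves (1). The set $\R^2\setminus E_\delta$ is bounded and $T=T_\delta$ a.e.\ on it, which proves (2). For (3), let $\zeta\in\C_c^\infty(\R^2)$ and $A:=\R\setminus\zeta(E_\delta)$. As $E_\delta$ is open, $\zeta(E_\delta)$ is $\sigma$-compact, so $A$ is a Borel set. The set $\zeta^{-1}(A)=\R^2\setminus\zeta^{-1}(\zeta(E_\delta))$ does not meet $E_\delta$. Lemma \ref{lem:level}, applied to the rows of $T_\delta$, therefore gives
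\[
\int_{\zeta^{-1}(A)}T\,\nabla\zeta\dd x=\int_{\zeta^{-1}(A)}T_\delta\,\nabla\zeta\dd x=0 .\qedhere
\]
\end{proof}

\section{Criticality in the velocity and vorticity formulations}\label{sec:further}

To prove Theorem \ref{th:second} we identify the weights in \eqref{eq:limit}. The result is a local form of the classical relation $(\sum_ia_i)^2=\sum_ia_i^2$ for free vortex equilibria, see \cite{ONeil}.

\begin{lemma}\label{lem:atoms}
In \eqref{eq:limit} we have $\sum_{\{k:\,y_k=y\}}b_k=\mu(\{y\})^2$ for every $y\in\R^2$.
\end{lemma}

\begin{proof}
By translation we may take $y=0$. Evaluate \eqref{eq:limit} at $\e x$ and multiply by $\e^2$:
\[
[\e u(\e x),\e u(\e x)]=\sum_kb_kH(x-y_k/\e)+\e^2(R-\cof R)(\e x)\qquad\text{for a.e.\ }x\in B_1.
\]
Let $\e=1/n\to0$. The last term tends to $0$ in $L^1(B_1)$, since its norm is at most $2\int_{B_\e}|R|$. By Lemma \ref{lem:poles}, the series tends to $\sum_{\{k:\,y_k=0\}}b_kH$ in measure. Finally, $\e u(\e x)=\int\nabla g(x-w/\e)\dd\mu(w)$, so
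\[
\bigl\|\e u(\e\,\cdot)-\mu(\{0\})\nabla g\bigr\|_{L^1(B_1)}\le\int_{\{w\ne0\}}\|\nabla g\|_{L^1(B_1(w/\e))}\dd|\mu|(w)\longrightarrow0
\]
by dominated convergence. Hence the left-hand side tends to $\mu(\{0\})^2H$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
Formula \eqref{eq:exact} follows from \eqref{eq:limit} and Lemma \ref{lem:atoms}. The lemma also shows that $\mu$ has no atoms if and only if the largest weight $b_1=\lim\max_ia_{i,N}^2$ vanishes. The extraction in Section \ref{sec:weak} can be made within any subsequence, so (a) and (b) are equivalent.

Assume (b). Then $[u,u]=R-\cof R$, so $|u|^2\le\sqrt2|R|$ and $u\in L^q_\loc$ for all $q<4$. In particular $\mu=-\frac1{2\pi}\dive u$ satisfies (c). Also $\dive([u,u]-R)=0$ by \eqref{eq:cofR}. Conversely, assume (c). In the plane there are cut-off functions $\zeta_n\in\C_c^\infty(B_{1/n}(y);[0,1])$ with $\zeta_n(y)=1$ and $\|\zeta_n\|_{H^1}\to0$. Thus $\mu(\{y\})=\lim_n\int\zeta_n\dd\mu=0$, which is (b).

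It remains to derive \eqref{eq:vort}, which we do by the usual mollification argument \cite{Delort,Schochet95}. Let $\eta_\e$ be an even mollifier, $\mu_\e:=\eta_\e*\mu$ and $u_\e:=\eta_\e*u=\nabla g*\mu_\e$. Put $K(x,y):=\nabla g(x-y)\cdot(\varphi(x)-\varphi(y))$. The field $u_\e$ is smooth and curl-free, so $\dive[u_\e,u_\e]=2u_\e\dive u_\e=-4\pi\mu_\e u_\e$. Therefore
\[
\int[u_\e,u_\e]:D\varphi\dd x=4\pi\int\mu_\e\,u_\e\cdot\varphi\dd x=2\pi\iint K*(\eta_\e\otimes\eta_\e)\dd\mu\dd\mu .
\]
The function $K$ is bounded and is continuous off the diagonal, which is $|\mu|\otimes|\mu|$-null by (b). Also $u_\e\to u$ in $L^2_\loc$. Letting $\e\to0$ and using \eqref{eq:divR}, we obtain
\[
2\pi\iint K\dd\mu\dd\mu=\int[u,u]:D\varphi\dd x=\int R:D\varphi\dd x=-4\pi\bigl\langle(\nabla F)_\mu+\mu\nabla V,\varphi\bigr\rangle .
\]
This is \eqref{eq:vort}.
\end{proof}

\section{Necessity of the two corrections}\label{sec:ex}

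\begin{example}[The sign of $R$]\label{ex:sign}
Take $F=0$, $V=|x|^2/4$ and $a_i=1/N$, with $N\ge2$. Place the points at the vertices of a regular $N$-gon centred at $0$, of radius $r_N=(1-1/N)^{1/2}$. For each $i$,
\[
\sum_{j:\,j\ne i}\nabla g(x_i-x_j)=-\frac{N-1}{2r_N^2}\,x_i=-\frac N2x_i,\qquad \prod_{j:\,j\ne i}|x_i-x_j|=Nr_N^{N-1}\ge1 .
\]
So \eqref{eq:crit}--\eqref{eq:energy} hold, and $\mu$ is the uniform probability measure on the unit circle. By Theorem \ref{th:second}, the tensor $[u,u]+R$ is locally integrable and its divergence is $2\dive R=4\pi x\mu\ne0$.

On the other hand, a locally integrable field $X$ that is divergence-free in finite part satisfies $\dive X=0$. To see this, let $\delta\to0$ in item (3) of Definition \ref{def:fp}: the length of $\zeta(E_\delta)$ tends to $0$ by item (1), and the image of $|X||\nabla\zeta|\dd x$ under $\zeta$ is a finite absolutely continuous measure. Hence $[u,u]+R$ is not divergence-free in finite part.
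\end{example}

\begin{example}[Light particles far away]\label{ex:F}
For $N\ge2$ let
\[
x_1=0,\quad a_1=1-(N-1)N^{-5},\qquad x_j=(N^2+j)e_1,\quad a_j=N^{-5}\quad(2\le j\le N).
\]
The points $x_{j,N}$ with $j\ge2$ are distinct positive integer multiples of $e_1$, also for different $N$. Given any vectors $(w_n)_{n\in\mathbb Z}$, the function
\[
\sum_{n\in\mathbb Z}w_n\cdot(x-ne_1)\,\chi\bigl((4+|w_n|)(x-ne_1)\bigr)
\]
is smooth and bounded, and has gradient $w_n$ at $ne_1$. It is even if $w_{-n}=-w_n$ for all $n$. We can thus choose a smooth bounded even $F$ such that
\[
a_j(\nabla g+\nabla F)(-x_j)=-\frac{e_1}{N-1}\qquad\text{for all $N$ and }2\le j\le N .
\]
We can then choose a smooth $V$, with $V-|x|^2$ bounded, such that $\nabla V(0)=e_1$ and \eqref{eq:crit} holds for all $N$ and all $i\ge2$. The equation for $i=1$ holds by the choice of $F$. Assumption \eqref{eq:FV} is clear. The bound \eqref{eq:energy} holds because mutual distances are at least $1$, $F$ is bounded and $\sum_ja_j|x_j|^2\le4$.

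Here $\mu_N\to\mu=\delta_0$. By \eqref{eq:nu}, $|\nu_N|(\R^2)\le2(1-a_1)\to0$, so $R_N\to0$ in $L^1_\loc$. But $(\nabla F)_\mu+\mu\nabla V=e_1\delta_0$. Thus \eqref{eq:divR} fails along every subsequence.
\end{example}

\section{Conclusion}

The criticality of the limit rests on two facts: the planar stress tensor of an equilibrium has an exact partial fraction expansion, and the weights of its double poles are the squares of a summable sequence. The signs of the charges play no role in either. Besides being elementary, the argument identifies the limiting tensor and shows that the atoms of $\mu$ are the only obstruction to its local integrability. Its drawback is that it needs exact point charges and the exact logarithmic kernel, whereas the capacity method of \cite{SS} also applies to diffuse vortices such as those of the Ginzburg--Landau model. We have not revisited the further regularity statements in \cite[Theorem 1.4]{PR} or the stability result \cite[Theorem 1.10]{PR}.

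\end{document}
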